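# Screening length and density of unbound charges in two-dimensional arrays of capacitively coupled grains with weak offset charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak Gaussian offset charges, of standard deviation $\sigma$, destroy the insulating phase of an infinite two-dimensional array of capacitively coupled grains. For temperatures up to a constant times $1/\ln(1/\sigma)$, we prove that as $\sigma\to0$ the crossover length is $\ell\simeq\ln(1/\sigma)/4\pi\sigma$, parametrically larger than the earlier estimate $1/\sigma$. The density of unbound charges is asymptotic to $\sigma^2/\ln(1/\sigma)$, with coefficient exactly one, and the free energy is obtained through order $\sigma^2$. On the scale $\ell$, the electric field converges to that of a parameter-free obstacle problem driven by white noise. The dielectric function converges to a scaling function which describes no screening at short distances and exponential screening at long distances.

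---

An array of small tunnel junctions with negligible capacitance to ground realizes the two-dimensional Coulomb gas. Without disorder its charges bind in neutral pairs at low temperature, and conduction should set in through a Kosterlitz-Thouless (KT) transition [1]. Measured arrays show activated conduction instead [2,3], which has been attributed both to the ground capacitance [3] and to random offset charges [4]. Granato and Kosterlitz [5] argued that independent offsets of any standard deviation $\sigma$ remove the transition. They placed the crossover at the length $\xi_\sigma\sim1/\sigma$ over which the offsets add up to one elementary charge, and based on it a scaling form for the correlation length. That estimate counts charge but leaves out the energy needed to create it. In compensated semiconductors [6], and in superconducting films with random magnetic dots [7], carriers appear only where the random potential can pay this energy, and the resulting nonlinear screening has been treated by order-of-magnitude arguments. To our knowledge, neither the crossover length of the array nor its number of unbound charges has been derived in a controlled way, and the crossover function is unknown.

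In this work we solve the weak-disorder crossover at low temperature, with complete proofs. We find that there is asymptotically no screening at the length $1/\sigma$. Screening begins at a length larger by a factor of order $\ln(1/\sigma)$, where it is described by a double obstacle problem. Obstacle problems are known as mean-field limits of vortices in smooth applied fields [8], and we borrow the disc construction of Jerrard and Sandier [9] from that subject. Elliptic equations with white noise and reflecting walls have been solved in bounded domains [10]. The new elements here are the derivation of such an equation from the integer charge gas in infinite volume, its exponential screening, and the exact charge density.

We measure charge in units of the elementary charge $e^*$, and energy and temperature in units of $e^{*2}/C_J$, where $C_J$ is the junction capacitance. The KT temperature of the clean array is then about $1/8\pi$. On a periodic $L\times L$ square lattice at zero gate voltage, the energy is

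$$H(n)=\tfrac12\big(n+q,\,G(n+q)\big),\qquad G=(-\Delta_{\rm L}+L^{-2})^{-1}.\tag{1}$$

The $n_x$ are integers and the $q_x$ are independent centered Gaussians of variance $\sigma^2$. The product $(\cdot,\cdot)$ is the sum over sites, and the lattice Laplacian $-\Delta_{\rm L}$ has eigenvalues $\omega_k\simeq k^2$. The term $L^{-2}$ is a ground capacitance whose screening length equals the size of the array. The potential is $\phi=G(n+q)$ and the free energy is $F=-T\ln\sum_ne^{-H/T}$. We write $\langle\cdot\rangle$ for the thermal average (over ground states if $T=0$), $\mathbb E$ for the disorder average, and $\|f\|_G^2=(f,Gf)$, with the same notation for other kernels. The letters $c,C$ denote positive constants.

The density of unbound charge and the dielectric function are

$$n_{\rm f}(a)=\frac1{a^2}\,\mathbb E\Big\langle\Big|\sum_{x\in\square_a}n_x\Big|\Big\rangle,\qquad \frac1{\epsilon(k)}=\frac{\mathbb E\big(\langle n_k+q_k\rangle\,q_k^*\big)}{\sigma^2}.\tag{2}$$

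Here $\square_a$ is an $a\times a$ block, so pairs inside it cancel, and the Fourier transform is unitary. By Gaussian integration by parts, $1/\epsilon(k)$ is the response of the mean total charge to a test charge of wavevector $k$.

The limiting problem is the following. Given a unit white noise $\zeta$ in the plane, find a continuous function $u$ and a distribution $\rho$ such that

$$-\Delta u=\zeta+\rho,\qquad |u|\le1,\qquad \rho\ge0\ \text{ on }\{u<1\},\qquad \rho\le0\ \text{ on }\{u>-1\}.\tag{3}$$

Thus positive mobile charge lies only where $u=-1$, and negative charge only where $u=1$. We set

$$\lambda=\ln\frac1\sigma,\qquad \tau=\lambda^{-1/10},\qquad \mu=\frac{(1-\tau)\lambda}{4\pi},\qquad \ell=\frac\mu\sigma,\qquad b=\big\lceil\sigma^{-1}e^{-\sqrt\lambda}\big\rceil ,\tag{4}$$

where the factor $1-\tau$ is a technical convenience. Limits are taken with $L\to\infty$ first and $\sigma\to0$ second. Precisely, $o(1)$ is a quantity whose modulus has a $\limsup_{L\to\infty}$ that vanishes with $\sigma$, uniformly for

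$$0\le T\le 1/(100\lambda).$$

We prove four statements.

(i) Almost surely, Eq. (3) has exactly one solution in the plane. The mean potential $W$ of a test charge, defined by $\mathbb E\,(u(0)\int h\zeta)=\int hW$ for all $h\in L^2$, is radial and nonnegative, and $\int_{|y|>r}W^2\le Ce^{-cr}$. The function $\Phi(p)=p^2\hat W(p)$ is analytic, with

$$\Phi(p)=Dp^2+O(p^4),\quad D>0,\qquad \int_{|p|>P}|1-\Phi(p)|^2\,\frac{d^2p}{p^2}\le CP^{-1/2}\quad(P\ge1).\tag{5}$$

(ii) For all block sizes $b\le a\le1/\sigma$,

$$n_{\rm f}(a)=(1+o(1))\,\frac{\sigma^2}{\ln(1/\sigma)}.\tag{6}$$

(iii) There is a constant $c_0$ such that

$$\frac{\mathbb EF}{L^2}=\frac{\sigma^2}{4\pi}\Big(\ln\frac1\sigma+\ln\ln\frac1\sigma+c_0+o(1)\Big).\tag{7}$$

(iv) The dielectric function has the scaling form $\Phi(k\ell)$, in the sense that

$$\frac1{L^2}\sum_{0<|k|\le\sigma}\frac1{k^2}\Big|\frac1{\epsilon(k)}-\Phi(k\ell)\Big|^2=o(1).\tag{8}$$

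Moreover, for every smooth compactly supported $\chi$, the smeared field $\sigma^{-1}\ell^{-2}\sum_x\chi(x/\ell)\nabla\phi_x$ converges in distribution to $\int\chi\nabla u$.

A domain argument, given here only for orientation, explains these results. Offsets in a region of size $r$ produce wells of depth $\sigma r$, while a charge screened at distance $r$ has self-energy $(\ln r)/4\pi$. The wells first become deep enough at $r\sim\ell$. Each then holds about $\mu\gg1$ charges, which behave as a fluid costing $\mu$ per unit charge and pin the potential at $\pm\mu$. This is Eq. (3). The offsets left unscreened store an energy $(\sigma^2/4\pi)\ln(\mu/\sigma)$ per grain, and its derivative with respect to $\mu$ is Eq. (6). The proof first analyzes Eq. (3), then establishes two inequalities for integer charges, and finally compares the two problems.

We begin with a comparison principle. Let $u_1,u_2$ solve Eq. (3) in a disc, with sources obeying $\zeta_1-\zeta_2\le-\Delta\gamma$. Suppose that $u_1,u_2,\gamma$ are continuous up to the boundary and that $u_1\le u_2$ there. On the open set where $u_1>u_2$ we have $u_1>-1$ and $u_2<1$. Hence $\rho_1\le0\le\rho_2$ on this set, and $u_1-u_2-\gamma$ is subharmonic on it. The maximum principle gives

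$$u_1\le u_2+\operatorname{osc}\gamma ,\tag{9}$$

where $\operatorname{osc}$ is the maximum minus the minimum.

For a smooth source we use the classical theory [11]. On a torus, or in a disc with boundary value $\pm1$, the functional $\int(\zeta w-\frac12|\nabla w|^2)$ has a maximizer over $|w|\le1$. It solves Eq. (3), its second derivatives lie in every $L^p$ with $p<\infty$, and $\rho=-\zeta\mathbf 1_{\{|u|=1\}}$ almost everywhere. In particular $|\rho|=-u\rho\le|\zeta|$ and $|\Delta u|\le|\zeta|$. White noise is locally of the form $-\Delta v$ with $v$ continuous. If $v$ is approximated uniformly by smooth functions, the solutions in a disc converge uniformly by Eq. (9), and the conditions (3) pass to the limit. The problem in a disc therefore has a unique solution, which depends continuously on $v$.

Let $u_r^\pm$ be the solutions in $|y|<r$ with boundary values $\pm1$. Every solution in this disc lies between them, and $u_r^+-u_r^-$ is subharmonic. We show that the noise creates traps on which this difference vanishes. Solve Eq. (3) in the unit disc around a point $z$ with boundary value $-1$, and let $Z_z$ be the compact set where the solution equals $+1$. This set depends only on the noise in that disc, and by Eq. (9) every solution in a larger domain equals $+1$ on it.

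If $Z_z$ is polar, it is removable for the continuous function $u-v$, which is superharmonic outside $Z_z$ [12]. Then $\rho\ge0$ in the whole unit disc, and testing Eq. (3) with a fixed bump $\chi\ge0$ gives $\int\chi\zeta\le\int|\Delta\chi|$. This inequality fails with positive probability. A nonpolar compact subset of a disc is hit with positive probability by Brownian motion stopped at the boundary [12]. Averaged over the noise, a Brownian path from $z$ thus hits $Z_z$ before leaving the unit disc with a probability $p_0>0$ independent of $z$.

Now start a path at the origin and let $z_i$ be its first point at distance $2i-1$. The unit discs around the $z_i$ lie in disjoint annuli. By the strong Markov property and the independence of the noise, each offers a fresh chance $p_0$ of being trapped. Optional stopping gives

$$\mathbb E\big(u_r^+(0)-u_r^-(0)\big)\le2(1-p_0)^{\lfloor r/2\rfloor}.\tag{10}$$

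The same bound holds at a point $y$ with $r-|y|$ in place of $r$. The functions $u_r^\pm$ are monotone in $r$, and the submean inequality makes their difference tend to zero locally uniformly. Their common limit is the unique solution $u$ in the plane.

Since $u_r^+(0)$ is independent of the noise outside its disc, Bessel's inequality and Eq. (10) give $\int_{|y|>r}W^2\le Ce^{-cr}$. Hence $\Phi$ is analytic. Uniqueness makes $W$ radial. For $h\ge0$, the integral $\int hW$ is the derivative at $t=0$ of $\mathbb Eu(0)$ for the source $\zeta+th$. It is nonnegative by Eq. (9), so $W\ge0$.

To compute energies we periodize the noise in the central square of side $R$ and keep only the modes $|p|\le K$, with $K\ge1$. Call this source $\zeta_K$, and let $u_K,\rho_K$ be the solution on the torus. It is unique because $\int\zeta_K\ne0$ almost surely, and it is therefore stationary. Within the square, $\zeta-\zeta_K=-\Delta\gamma$ for a Gaussian field with $\mathbb E\gamma^2\le C/K^2$ and $\mathbb E(\gamma(y)-\gamma(y'))^2\le C|y-y'|/K$. By Kolmogorov's criterion, the mean oscillation of $\gamma$ on a fixed disc vanishes as $K\to\infty$, uniformly in $R$. Equation (9) places $u_K$ between $u_r^--\operatorname{osc}\gamma$ and $u_r^++\operatorname{osc}\gamma$. With Eq. (10) this gives

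$$\mathbb E|u_K(y)-u(y)|^2\to0\qquad(K,R\to\infty),\tag{11}$$

uniformly for bounded $y$.

Next define

$$I_R(K,\theta)=\frac1{R^2}\,\mathbb E\max_{|w|\le\theta}\int\Big(\zeta_Kw-\tfrac12|\nabla w|^2\Big)=I_{R/\theta}(K\theta,1).\tag{12}$$

The second equality follows from $w(y)=\theta w'(y/\theta)$ and the scaling of white noise.

The limit $I(K)=\lim_{R\to\infty}I_R(K,1)$ exists. To see this, tile all but a fraction $O(r/R)$ of the torus by squares of side $r$, and maximize in each square with no boundary condition. This gives an upper bound, apart from $\int|\zeta_K|$ over the remainder. For a lower bound, multiply each maximizer by $\sin\alpha$, where $\alpha$ is $\pi/2$ times the smaller of $1$ and the distance to the edge of its square. By the Schwarz inequality this raises $|\nabla w|^2$ by at most $\pi^2/4$, and only in the boundary layer. Thus $I_R$ equals the mean maximum per unit area in one square, up to $O(K/r+Kr/R)$. That maximum is Lipschitz in $\zeta_K\in L^1$, and the Gaussian law of $\zeta_K$ on a fixed square converges. Letting $R$ and then $r$ tend to infinity proves the claim.

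Whenever $-\Delta u'=\zeta'+\rho'$ on the torus and $|w|\le\theta$, integration by parts gives

$$\int\Big(\zeta'w-\tfrac12|\nabla w|^2\Big)\le\int\Big(\tfrac12|\nabla u'|^2+\theta|\rho'|-\tfrac12|\nabla(u'-w)|^2\Big).\tag{13}$$

Equality holds for $\zeta'=\zeta_K$, $\theta=1$ and $w=u'=u_K$. Hence $I_R(K,1)=\frac12\mathbb E|\nabla u_K|^2+\kappa$, where $\kappa=\mathbb E|\rho_K|$.

For $K'>K$, let $\gamma$ now be the zero-mean solution of $-\Delta\gamma=\zeta_{K'}-\zeta_K$. It is independent of $u_K$, and $\mathbb E|\nabla\gamma|^2\to(2\pi)^{-1}\ln(K'/K)$. Take $u'=u_K+\gamma$, $\rho'=\rho_K$ and $w=u_{K'}$ in Eq. (13). With $\tilde I(K)=I(K)-(\ln K)/4\pi$ we obtain

$$\tfrac12\limsup_{R\to\infty}\mathbb E|\nabla(u_{K'}-u_K-\gamma)|^2\le\tilde I(K)-\tilde I(K').\tag{14}$$

In particular $\tilde I$ is nonincreasing.

For a bound in the other direction take $K'=2K$ and $\delta=K^{-1/2}$. In Eq. (12), with $\theta=1+\delta$, use the trial function $u_K+\operatorname{clip}_\delta\gamma$, where $\operatorname{clip}_\delta$ truncates values to $[-\delta,\delta]$. Cross terms average to zero by independence and symmetry. Since $\gamma$ and $\nabla\gamma$ at one point are independent, the gain over $I_R(K,1)$ is $\frac12\mathbb E|\nabla\gamma|^2\operatorname{Prob}(|\gamma|<\delta)$. Chebyshev's inequality makes this probability at least $1-C/K$. Therefore $\tilde I(2K(1+\delta))\ge\tilde I(K)-CK^{-1/2}$. Iteration shows that $\tilde I$ has a finite limit $c_*$ and that

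$$I(K)=\frac{\ln K}{4\pi}+c_*+O(K^{-1/2}).\tag{15}$$

The density now follows from scaling. Equation (13) with $u'=u_K$ gives $I_R(K,\theta)\le I_R(K,1)+(\theta-1)\kappa$. Choosing $\theta=1\pm K^{-1/4}$ and using Eqs. (12) and (15), we find for large $K$

$$\limsup_{R\to\infty}\Big|\kappa-\frac1{4\pi}\Big|\le CK^{-1/4}.\tag{16}$$

It also follows that $\mathbb E|\nabla u_K|^2=O(\ln K)$.

To complete the proof of (i), define $W_K$ from $u_K(0)$ as $W$ was defined from $u(0)$. Put $\Phi_K=p^2\hat W_K$ for $|p|\le K$ and $\Phi_K=1$ for $|p|>K$, and write $\|\Psi\|_*^2=R^{-2}\sum_{p\ne0}|\Psi(p)|^2/p^2$. For a stationary field $w$, let $\Psi(p)$ be the regression coefficient of the mode $p$ of $-\Delta w$ on that of $\zeta$. The Schwarz inequality and Parseval's identity give $\|\Psi\|_*^2\le\mathbb E|\nabla w|^2$. Applied to the field in Eq. (14), this yields

$$\limsup_{R\to\infty}\|\Phi_K-\Phi_P\|_*^2\le CP^{-1/2}\qquad(K>P).\tag{17}$$

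By Eq. (11) and Bessel's inequality, $W_K-W$ tends to zero in $L^2$ of the square. The tail of $W$ outside the square is exponentially small, so the part of $\|\Phi_K-\Phi\|_*$ from any fixed range $|p|\le P'$ tends to zero. Since $\Phi_P=1$ beyond $P$, Eq. (17) gives the integral bound in Eq. (5). In particular $\Phi\not\equiv0$, so $D=\int W>0$, and (i) is proved. The two tail bounds also show that $\|\Phi_K-\Phi\|_*$, cut off at any $P'(K)$, vanishes when $R\to\infty$ and then $K\to\infty$.

We turn to the integer charges. The first inequality says that they cannot profit from a slowly varying potential smaller than their self-energy. Let $Y=(-\Delta_{\rm L}+b^{-2})^{-1}$ and $s=\ln b$, with $b$ large and $L>10b$. For every integer configuration $n$, and every $h$ with $|h|\le1$ whose differences across bonds are at most $2/b$, we claim that

$$X(n)\equiv\tfrac12\|n\|_Y^2-\tfrac1{30}\|n\|_1\ \ge\ \mu_b\,|(n,h)|,\qquad \mu_b=\frac{s-C\ln s}{4\pi}.\tag{18}$$

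Put $E=-\nabla Yn$ and $w=b^{-2}Yn$. Then $\operatorname{div}E=n-w$, and the energy $\mathcal Y=\frac12\|n\|_Y^2$ equals $\frac12\|E\|_2^2+\frac12b^2\|w\|_2^2$. Extend $n$ and $w$ as constants on the unit cell around each site. Extend each component of $E$ linearly between the two cell faces normal to it. The equation $\operatorname{div}E=n-w$ then holds in the continuum. A linear function with end values $\alpha,\beta$ has mean square $(\alpha^2+\beta^2)/2-(\alpha-\beta)^2/6$. With the continuum density $\mathcal E=\frac12|E|^2+\frac12b^2w^2$, we get $\mathcal Y\ge\int\mathcal E+\frac1{24}\|n-w\|_2^2$. Since $\|w\|_2^2\le2\mathcal Y/b^2$ and $\|n\|_2^2\ge\|n\|_1$, it follows that

$$(1+C/b)\,\mathcal Y\ge\int\mathcal E+\frac{1-1/b}{24}\,\|n\|_1.\tag{19}$$

We localize with the functions $\chi_z(y)=\prod_{i=1,2}(1-|y_i-z_i|/b)_+$, whose sum over sites $z$ is $b^2$. Let $Q_z$ be the square of side $4b$ centered at $z$. Let $N_z$ be the sum of $|n_x|$ over $Q_z$, and $\mathcal Y_z$ the part of the lattice energy in $Q_z$. If $N_z>s^4$, summation by parts gives $|(n,\chi_zh)|\le C\mathcal Y_z^{1/2}$, and so

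$$s\,|(n,\chi_zh)|\le\mathcal Y_z/s+Cs^3\le(\mathcal Y_z+CN_z)/s.\tag{20}$$

If $N_z\le s^4$, we grow discs [9]. Start with a disc of radius one around each charged site of $Q_z$, and dilate all radii at unit logarithmic rate. Whenever two discs meet, replace them by one disc which contains both and whose radius is the sum of theirs. Stop at time $t_1=s-7\ln s$, when the total radius is at most $b/s^3$. A final disc $B$ that meets the support of $\chi_z$ lies well inside $Q_z$. For an earlier disc $B'\subset B$ of radius $r$ and enclosed charge $n(B')$, Gauss's law and the Schwarz inequality give

$$n(B')^2\le\Big(2\pi+\frac{\pi r^2s}{b^2}\Big)\Big(r\oint_{\partial B'}|E|^2+\frac{b^2}{s}\int_{B'}w^2\Big).$$

At each time the integers $n(B')$ add up to $n(B)$, so their squares add up to at least $|n(B)|$. The annuli swept out are disjoint. Integrating over time therefore yields $\mu'|n(B)|\le\int_B\mathcal E$, with $\mu'=t_1/(4\pi(1+s^{-5}))$. Both $\chi_z$ and $h$ vary by at most $Cs^{-3}$ across $B$. Summing over the final discs, we obtain

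$$\mu'|(n,\chi_zh)|\le\int\chi_z\mathcal E+CN_z/s^2.\tag{21}$$

Adding Eqs. (20) and (21) over $z$ with weight $b^{-2}$ gives $\mu'|(n,h)|\le\int\mathcal E+C(\mathcal Y+\|n\|_1)/s$. Together with Eq. (19), this proves Eq. (18) for large $b$.

The second inequality says that a real charge density $m$ can be made integer for the price of the self-energy. For $L\gg\ell$,

$$\min_nH(n)\le H(m)+\Big(\frac{\ln\ell}{4\pi}+C\Big)\|m\|_1+C\,\frac{L^2\ln\ell}{\ell^2}+C\ln L.\tag{22}$$

It suffices to construct a random integer $n$ with mean $m$, since the average of $H(n)-H(m)$ is then that of $\frac12\|n-m\|_G^2$. The positive and negative parts of $m$ can be rounded independently, so we assume $m\ge0$.

Divide the lattice into a grid of rectangles $Q_1,\dots,Q_J$ with sides of order $\ell$, numbered so that consecutive ones share a side. Let $p_i$ be the restriction of $m$ to $Q_i$ normalized to total one, or any distribution on $Q_i$ if that restriction vanishes. Let $\Sigma_i=m(Q_1\cup\dots\cup Q_i)$. As in systematic sampling [13], draw $t$ uniformly from $[0,1)$ and put $r_i=\lfloor\Sigma_i+t\rfloor-\Sigma_i$, with $r_0=0$. Then $|r_i|\le1$, and $m(Q_i)+r_i-r_{i-1}$ is a nonnegative integer with mean $m(Q_i)$. Place this many unit charges independently with law $p_i$.

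We use two standard bounds on effective resistance [14]. Within a rectangle, $\|\mathbf 1_x-\mathbf 1_y\|_G^2\le\pi^{-1}\ln\ell+C$. The variance of each placed charge in the $G$ norm is half the mean of this quantity over two independent positions, which gives the second term of Eq. (22). At fixed $t$, the mean of $n-m$ is $\sum_{i<J}r_i(p_i-p_{i+1})+r_Jp_J$. Each $p_i-p_{i+1}$ is the divergence of a flow inside $Q_i\cup Q_{i+1}$ with squared norm at most $C\ln\ell$, and each bond carries at most two of these flows. Thomson's inequality $\|\operatorname{div}E\|_G\le\|E\|_2$ and the bound $\|p_J\|_G^2\le C\ln L$ give the last two terms.

We can now compare the array with the continuum problem. Take $R=L/\ell$, $K=\lambda^{1/4}$, $M=K^2$ and $\delta=K^{-1/2}$, so that $1/K\ll\delta\ll\tau$. From here on $\sigma$ is small, and $L$ is so large that finite-size corrections are below the errors displayed. We abbreviate $[A]=L^{-2}\mathbb E\langle A\rangle$.

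The Fourier modes of $q$ are independent Gaussians. We may therefore identify its part $q^<$ with $|k|\le K/\ell$ as $q^<_x=\mu\ell^{-2}\zeta_K(x/\ell)$. Let $\eta$ be an even, rapidly decreasing probability density whose Fourier transform is supported in the unit disc, and let $\eta_M(y)=M^2\eta(My)$. Define

$$U=\eta_M*u_K,\qquad \psi_x=\mu U(x/\ell),\qquad m=G^{-1}\psi-q^<,\qquad g=G(q-q^<),\qquad d=n-m.$$

Then $|\psi|\le\mu$, the $j$th derivatives of $U$ are bounded by $CM^j$, and $g$ is independent of $\psi$ and $m$. Since $G(m+q)=\psi+g$, we have the identity

$$H(n)-H(m)=\tfrac12\|d\|_G^2+(d,\psi+g).\tag{23}$$

The fields $\zeta_K$, $\rho_K$ and $\Delta u_K$ have root mean square (rms) at most $CK$, and $|1-\hat\eta_M(p)|\le Cp^2/M^2$. Hence $U-u_K$ and $\eta_M*U-u_K$ have rms at most $CK/M^2$, and $\mathbb E|\nabla U|^2=\mathbb E|\nabla u_K|^2+O(K^2/M^2)$. Also, $\ell^2m_x/\mu$ differs from $(\eta_M*\rho_K)(x/\ell)$ by a term of rms at most $C(K^3/M^2+M^4/\ell^2+R^{-2})\le C/K$. Using $u_K\rho_K=-|\rho_K|$ and $\mu/\ell=\sigma$, we obtain

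$$\begin{aligned}\mu\,[\|m\|_1]&\le\sigma^2(\kappa+C/K), & -[(m,\psi)]&=\sigma^2(\kappa+O(1/K)),\\ [\|m\|_2^2]&\le C\sigma^2K^2/\ell^2, & [\|\psi\|_{G^{-1}}^2]&=\sigma^2\big(\mathbb E|\nabla u_K|^2+O(1/K)\big).\end{aligned}\tag{24}$$

Temperature enters only in the next step. Comparison with the product measure proportional to $e^{-\|n\|_1/50T}$ bounds the Gibbs entropy by $\langle\|n\|_1\rangle/50T+3L^2e^{-1/50T}$. In our range of temperatures $e^{-1/50T}\le\sigma^2$. Moreover $F\le\min H$, and $(\ln\ell)/4\pi+C\le\mu(1+2\tau)$. Equations (22) and (24) then give, also at $T=0$,

$$\big[H(n)-H(m)-\tfrac1{50}\|n\|_1\big]-3T\sigma^2\ \le\ [F-H(m)]\ \le\ \sigma^2(\kappa+C\tau).\tag{25}$$

For the matching lower bound we must control the rough potential $g$. Its rms is at most $C\mu/K$, and that of its gradient is at most $C\sigma\sqrt\lambda$. Let $A_a$ denote the moving average over $a\times a$ blocks. Then $g-A_bg$ has rms at most $Cb\sigma\sqrt\lambda\le C\sqrt\lambda\,e^{-\sqrt\lambda}$. Split $g$ into

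$$g_0=A_b\operatorname{clip}_{\delta\mu}g,\qquad g_1=\operatorname{clip}_{1/\lambda}(g-A_bg),\qquad g_2=g-g_0-g_1 .$$

Both clipped fields are Gaussian, so either clipping acts at a given site with probability at most $Ce^{-cK}$. The gradient of a part that is clipped off is bounded by that of the original field, and vanishes unless the clipping acts at an end of the bond. The Schwarz inequality therefore gives $[\|g_2\|_{G^{-1}}^2]\le C\sigma^2\lambda e^{-cK}$.

Write $G=Y+S$, where $S_k\ge G_k/(2+2b^2\omega_k)$. Since $\mu/\mu_b\le1-\tau/2$, and since Eq. (18) applies to $h=g_0/\delta\mu$, we have for every $n$

$$\begin{aligned}|(n,g_0)|&\le\delta X, & |(n,g_1)|&\le\|n\|_1/\lambda,\\ |(m,g_0+g_1)|&\le(\delta\mu+1/\lambda)\|m\|_1, & 2|(d,g_2)|&\le\|d\|_G^2/\lambda+\lambda\|g_2\|_{G^{-1}}^2 .\end{aligned}$$

We also have $\|d\|_Y^2\ge(1-1/\lambda)\|n\|_Y^2-\lambda b^2\|m\|_2^2$. Insert these five bounds in Eq. (23) and average, using Eq. (24). The term $\frac1{30}\|n\|_1$ in the definition of $X$ absorbs all multiples of $\|n\|_1$, and we find

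$$\big[H(n)-H(m)-\tfrac1{50}\|n\|_1\big]\ge(1-2\delta)[X]+\tfrac14[\|d\|_S^2]+[(d,\psi)]-C\delta\sigma^2.\tag{26}$$

Equation (18) also applies to $h=\psi/\mu$, whose differences are at most $CM/\ell\ll1/b$. It gives $|(n,\psi)|\le(1-\tau/2)X\le(1-2\delta)X$. By Eq. (24), the right side of Eq. (26) is thus at least $\sigma^2(\kappa-C\tau)+\frac14[\|d\|_S^2]$. Comparison with Eq. (25) yields the central estimates

$$[F-H(m)]=\sigma^2(\kappa+O(\tau)),\qquad [\|d\|_S^2]\le C\tau\sigma^2.\tag{27}$$

Statement (iii) follows directly. By independence, $2[H(m)]=[\|\psi\|^2_{G^{-1}}]+[\|g\|^2_{G^{-1}}]$. The last term tends, as $L\to\infty$, to

$$\sigma^2\int_{|k|>K/\ell}\frac{d^2k}{(2\pi)^2\,\omega_k}=\frac{\sigma^2}{2\pi}\Big(\ln\frac\ell K+{\rm const}+o(1)\Big).$$

The remaining terms of $[F]$ add up to $\sigma^2(I(K)+o(1))$. By Eq. (15), $\ln K$ cancels. Since $\ln\ell=\lambda+\ln\lambda-\ln4\pi+o(1)$, we obtain Eq. (7).

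For (ii), note that $n_{\rm f}(a)=[\|A_an\|_1]$. The function $\psi$ contains only wavevectors $|k|\le M/\ell<1/b$, for which $S_k\ge G_k/4$. Equations (24) and (27) and the Schwarz inequality give

$$|[(d,\psi)]|+|[(d,A_a^*\psi)]|\le C\sigma^2\sqrt{\tau\ln K}=o(\sigma^2),$$

where $A_a^*$ is the adjoint of $A_a$. Equations (25) and (26) now imply $[X]\le\sigma^2(\kappa+o(1))$. For $a\ge b$, the choice $h=A_a^*\operatorname{sign}(A_an)$ in Eq. (18) gives $\mu_b\,n_{\rm f}(a)\le[X]$. In the other direction, $|\psi|\le\mu$ implies

$$\mu\,n_{\rm f}(a)\ge-[(n,A_a^*\psi)]=-[(m,\psi)]-[(m,A_a^*\psi-\psi)]-[(d,A_a^*\psi)].$$

For $a\le1/\sigma$ we have $|A_a^*\psi-\psi|\le CM=o(\mu)$, so the right side is $\sigma^2(\kappa+o(1))$. Both $\mu$ and $\mu_b$ are asymptotic to $\lambda/4\pi$, and $\kappa\to1/4\pi$ by Eq. (16). This proves Eq. (6).

For (iv), replacing $n$ by $m$ in Eq. (2) changes $1/\epsilon(k)$ by at most $\sigma^{-1}$ times the rms of $d_k$. By Eq. (27), this contributes $O(\tau)$ to the sum in Eq. (8). After the replacement, $1/\epsilon(k)$ equals $1$ for $|k|\ell>K$. For $|k|\ell\le K$ it equals

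$$\frac{\omega_k+L^{-2}}{k^2}\;\hat\eta_M(k\ell)\,\Phi_K(k\ell).$$

The term $L^{-2}$ contributes $O(R^{-2})$ to the sum, because $\int W_K^2\le1$. The rest of the prefactor is $1+O(K^{-2})$, and the part $|p|\le K$ of $\|\Phi_K\|_*^2$ is $O(\ln K)$. The prefactor can therefore be dropped. What remains is $\|\Phi_K-\Phi\|_*^2$ restricted to $|p|\le\mu$, which was shown above to vanish. This proves Eq. (8).

Finally, write $\phi=\psi+g+Gd$ in the smeared field. The part from $\psi$ converges to $\int\chi\nabla u$ by Eq. (11) and the bounds on $U$. The part from $g$ has rms $O(1/K)$ after summation by parts. The lattice transform $\hat\chi_\ell(k)=\ell^{-2}\sum_x\chi(x/\ell)e^{-ikx}$ obeys $|\hat\chi_\ell|^2\le C/(1+\ell^2\omega_k)$, so $|\hat\chi_\ell|^2\omega_kG_k^2\le CS_k$. By translation invariance and Eq. (27), the part from $Gd$ has mean square $O(\tau)$. This completes the proof.

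These results change the picture of the crossover. A block of side $1/\sigma$ contains an offset charge of order one, and according to the estimate of Ref. [5] it should be neutralized by mobile charge. Equation (6) shows that it carries any net mobile charge with probability at most $(1+o(1))/\ln(1/\sigma)$. Equations (5) and (8) show that $\epsilon\simeq1$ at this scale. In the scaling limit the Debye form $1/\epsilon\simeq D\ell^2k^2$ takes over for $k\ell\ll1$. At $T>0$ the mean connected charge correlation is $TG_k^{-1}(1-1/\epsilon(k))$, so it too varies on the scale $\ell$. Our temperature range contains $T=\sigma^\alpha$ for every $\alpha>0$ once $\sigma$ is small. It thus covers the joint limit $\sigma,T\to0$ at fixed $\sigma T^{-\nu}$ considered in Ref. [5], where $\nu$ is the glass exponent. Throughout that limit the screening length is $\ell$, independently of $T$.

The results are static and asymptotic, and the proved corrections decay slowly. We have not treated the conductance, the exponent $\nu$, nonzero gate voltage or strong disorder. Nor have we treated a fixed temperature below the KT point, where we expect the same obstacle problem with $\mu$ reduced by entropy and by the polarization of bound pairs. If the heuristic relation $V_c\sim T/\xi$ of Ref. [5] for the onset of nonlinear conduction is used with the length found here, it gives $V_c\sim\sigma T/\ln(1/\sigma)$ in the regime controlled by weak disorder.

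---

[1] J. E. Mooij *et al.*, Phys. Rev. Lett. **65**, 645 (1990); R. Fazio and G. Schön, Phys. Rev. B **43**, 5307 (1991).

[2] T. S. Tighe *et al.*, Phys. Rev. B **47**, 1145 (1993); P. Delsing *et al.*, Phys. Rev. B **50**, 3959 (1994).

[3] H. Ikegami and Y. Nakamura, arXiv:2211.12435.

[4] A. D. Zaikin and S. V. Panyukov, Czech. J. Phys. **46**, 629 (1996); see the account in Ref. [3].

[5] E. Granato and J. M. Kosterlitz, Phys. Rev. Lett. **81**, 3888 (1998); arXiv:cond-mat/9809215.

[6] B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).

[7] I. F. Lyuksyutov and V. Pokrovsky, arXiv:cond-mat/9802276; D. E. Feldman, I. F. Lyuksyutov, V. L. Pokrovsky and V. M. Vinokur, arXiv:cond-mat/9905025.

[8] E. Sandier and S. Serfaty, *Vortices in the Magnetic Ginzburg-Landau Model* (Birkhäuser, 2007); for two obstacles, S. Alama, L. Bronsard and B. Galvão-Sousa, arXiv:1209.3696.

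[9] R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier, J. Funct. Anal. **152**, 379 (1998).

[10] D. Nualart and S. Tindel, Stochastic Process. Appl. **57**, 73 (1995); W. Yue and T. Zhang, arXiv:1403.5834.

[11] J.-F. Rodrigues, *Obstacle Problems in Mathematical Physics* (North-Holland, 1987).

[12] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995); S. C. Port and C. J. Stone, *Brownian Motion and Classical Potential Theory* (Academic Press, 1978).

[13] W. G. Madow, Ann. Math. Statist. **20**, 333 (1949).

[14] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016); G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
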